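\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[The Dirichlet problem for Monge-Amp\`ere type equations]
{A short proof of classical solvability of the Dirichlet problem for Monge-Amp\`ere type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we give a short and self-contained proof of the theorems of
Jiang, Trudinger and Yang on global second derivative bounds and classical
solvability for Monge-Amp\`ere type equations with a regular matrix function
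and a subsolution. The mixed and the double normal derivatives on the boundary
are both estimated by one lemma on concave functions of the gradient, with one
barrier for the whole boundary. The boundary argument needs no change of
variables, no localization at a point and no division into cases.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Dirichlet problem
\begin{equation}\label{DP}
\det\{D^2u-A(x,Du)\}=B(x,Du)\quad\text{in }\Omega,
\qquad u=\varphi\quad\text{on }\partial\Omega,
\end{equation}
which contains the equations of optimal transportation as special cases.
Throughout, $\Omega$ is a bounded domain in $\R^n$, $n\geqslant2$, the
symmetric matrix function $A$ and the scalar function $B>0$ belong to
$C^2(\bar\Omega\times\R^n)$, and $(x,p)$ denotes a point of
$\bar\Omega\times\R^n$. We put
\[
w[v]=D^2v-A(x,Dv)
\]
and call $v$ \emph{elliptic} if $w[v]>0$. By a \emph{subsolution} we mean an
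elliptic function $v$ with $\det w[v]\geqslant B(x,Dv)$ in $\Omega$. The norm
of $C^k(\bar\Omega)$ is written $|\cdot|_k$.

For $A\equiv0$ and uniformly convex $\Omega$, problem \eqref{DP} was solved by
Caffarelli, Nirenberg and Spruck \cite{CNS}, Krylov \cite{Kr} and Ivochkina
\cite{Iv}. Guan and Spruck \cite{GS} and Guan \cite{Gu} showed that a
subsolution can take the place of convexity of the domain. For general $A$ the
relevant hypothesis is the weak form of the condition of Ma, Trudinger and Wang
\cite{MTW}. One calls $A$ \emph{regular} if
\begin{equation}\label{reg}
A_{ij,kl}(x,p)\,\xi_i\xi_j\eta_k\eta_l\geqslant0
\quad\text{whenever }\xi\perp\eta,
\end{equation}
where $A_{ij,k}=D_{p_k}A_{ij}$ and $A_{ij,kl}=D^2_{p_kp_l}A_{ij}$. In optimal
transportation, Trudinger and Wang \cite{TW} derived global regularity from
\eqref{reg}, and Loeper \cite{Lo} showed that it cannot be dropped. Problem
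\eqref{DP} was then solved under \eqref{reg} by Jiang, Trudinger and Yang
\cite{JTY}, whose method was extended to augmented Hessian equations in
\cite{JTY2,JT}. Other approaches to interior estimates have since been found,
in \cite{BLMR} under the strict form of \eqref{reg} and in \cite{HLT} for
$A\equiv0$. Estimates with a less smooth right hand side, for matrices
generated by a cost function and under a convexity condition on $\Omega$,
appear in \cite{JLLS}.

Our purpose is to give a simpler proof of the three main theorems of
\cite{JTY}. The first reduces the second derivative bound to the boundary.

\begin{theorem}\label{Th1}
Assume that $A$ is regular and that there is a subsolution
$\ul u\in C^2(\bar\Omega)$. Then every elliptic solution
$u\in C^3(\Omega)\cap C^2(\bar\Omega)$ of the equation in \eqref{DP} satisfies
\begin{equation}\label{est1}
\sup_\Omega|D^2u|\leqslant C\Big(1+\sup_{\partial\Omega}|D^2u|\Big),
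\end{equation}
with $C$ depending only on $n,A,B,\Omega,\ul u$ and $|u|_1$.
\end{theorem}

The second gives the full bound when the subsolution takes the boundary values.

\begin{theorem}\label{Th2}
Assume moreover that $\partial\Omega\in C^4$, $\varphi\in C^4(\bar\Omega)$ and
$\ul u=\varphi$ on $\partial\Omega$. Then every elliptic solution
$u\in C^3(\Omega)\cap C^2(\bar\Omega)$ of \eqref{DP} satisfies
$\sup_\Omega|D^2u|\leqslant C$, with $C$ depending only on
$n,A,B,\Omega,\ul u$ (including the $C^4$ norm of its trace) and $|u|_1$.
\end{theorem}

For existence one must also bound $|u|_1$. The gradient is controlled by the
condition
\begin{equation}\label{S}
A(x,p)\geqslant-\mu_0(1+|p|^2)I\quad\text{in }\Omega\times\R^n,
\end{equation}
where $\mu_0>0$ is a constant, and the solution by a \emph{viscosity
supersolution}. This is a lower semicontinuous function $\bar u$ on $\Omega$
such that $\det w[v]\leqslant B(x,Dv)$ at every local maximum of $v-\bar u$ at
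which $w[v]>0$, for all $v\in C^2$. Elliptic solutions are viscosity
supersolutions, since $w[v]\leqslant w[\bar u]$ at such a point. So are the
constants if $A(x,0)$ has a non-negative eigenvalue for each $x\in\Omega$,
since then $w[v]\leqslant-A(x,0)$ cannot be positive definite at a local
maximum of $v$.

\begin{theorem}\label{Th3}
Let $A,\Omega,\varphi,\ul u$ be as in Theorem \ref{Th2} and let \eqref{S} hold.
Assume that $A(x,0)$ has a non-negative eigenvalue for each $x\in\Omega$ or,
more generally, that there is a bounded viscosity supersolution. Then
\eqref{DP} has exactly one elliptic solution $u\in C^3(\bar\Omega)$, and
$u\geqslant\ul u$.
\end{theorem}

The general strategy and several devices come from earlier work. The barrier
$e^{K(\ul u-u)}$ is that of \cite{JTY}, and it was noted in
\cite[Remark 2.4]{JTY2} that it requires only the ellipticity of $\ul u$. The
interior calculation is Pogorelov's, as adapted in \cite{TW}. The quadratic
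function of the distance in Section \ref{sec3} is from \cite{Gu}. The idea of
working where the tangential part of $w[u]$ is smallest is due to Trudinger
\cite{Tr}, and the concavity of that part in the normal derivative was
exploited in \cite{JTY}. The simplifications are the following.

\begin{enumerate}
\item[(i)] The boundary estimates are reduced to one statement, Lemma
\ref{boundary}, which is applied to functions defined along the whole boundary.
In \cite{JTY} the boundary is flattened, \eqref{reg} is shown to survive the
change of variables, the subsolution is made strict, and local barrier
arguments are run for the mixed and for the double normal derivative, the
latter with two cases. The later proof in \cite{JT} uses rotation fields and
local frames instead of flattening, and keeps the other steps. None of these
steps is needed here.
\item[(ii)] The barrier inequality follows from a pointwise matrix inequality,
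without the perturbation and covering of \cite{JTY,JTY2}. One identity, Lemma
\ref{chain}, then handles every function of $(x,Du)$ in the second derivative
estimates. This allows a complete proof of Theorem \ref{Th1} in about a page,
where \cite{JTY} refers to \cite{TW}.
\item[(iii)] The gradient is bounded in one step, with no separate estimate on
the boundary.
\end{enumerate}

We also work with $C^3$ solutions, and we choose a continuity path that uses no
more than $\ul u\in C^2(\bar\Omega)$. Apart from linear elliptic theory, the
only result quoted is the Evans-Krylov estimate up to the boundary, which is
needed for Theorem \ref{Th3} alone.

Section \ref{sec2} contains the two lemmas on the linearized operator and the
proof of Theorem \ref{Th1}. Theorem \ref{Th2} is proved in Section \ref{sec3}.
In Section \ref{sec4} we prove Theorem \ref{Th3} and comment on optimal
transportation.

\section{Pogorelov type estimates}\label{sec2}

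Let $u$ and $\ul u$ be as in Theorem \ref{Th1}. Since $B$ is positive on
$\bar\Omega\times\R^n$, both are elliptic on $\bar\Omega$, and we fix
$\delta>0$ with $w[\ul u]\geqslant\delta I$. Write $w=w[u]$,
$\{w^{ij}\}=w^{-1}$, $\cT=\tr w^{-1}$ and $\tilde B=\log B$. The equation reads
\[
F[u]:=\log\det w[u]-\tilde B(x,Du)=0,
\]
and the linearization of $F$ at $u$ is
\[
\cL=w^{ij}(D_{ij}-A_{ij,k}D_k)-\tilde B_{p_k}D_k .
\]
Here $D_i$ denotes the total derivative, and $u_i=D_iu$. Constants $C$, and
those implied by $O(\cdot)$, depend only on $n$, $\Omega$, $\delta$,
$|\ul u|_2$, $|u|_1$ and the $C^2$ norms of $A$ and $\tilde B$ on bounded sets.
In Section \ref{sec3} they may also depend on $|\varphi|_4$.

By the arithmetic-geometric mean inequality,
\begin{equation}\label{amgm}
w^{ij}S_{ij}\geqslant n(\det S/B)^{1/n}\quad\text{for every matrix }S>0 .
\end{equation}
In particular $\cT\geqslant1/C$, so bounded terms are $O(\cT)$.

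\begin{lemma}\label{chain}
If $f=f(x,p)$ is of class $C^2$, then
\[
\cL[f(x,Du)]=f_{p_kp_l}w_{kl}+O(\cT),
\]
where the implied constant depends also on the $C^2$ norm of $f$ for
$|p|\leqslant\sup|Du|$.
\end{lemma}

\begin{proof}
Differentiating the equation once gives
\begin{equation}\label{once}
\cL u_k=w^{ij}\partial_{x_k}A_{ij}+\tilde B_{x_k}=O(\cT).
\end{equation}
By the chain rule,
\[
\cL[f(x,Du)]=f_{p_k}\cL u_k+f_{p_kp_l}w^{ij}u_{ik}u_{jl}
+2f_{x_ip_k}w^{ij}u_{jk}+O(\cT).
\]
Since $D^2u=w+A$, we have $w^{ij}u_{jk}=O(\cT)$ and
$w^{ij}u_{ik}u_{jl}=w_{kl}+O(\cT)$.
\end{proof}

\begin{lemma}\label{barrier}
There are positive constants $K,\kappa\leqslant C$ such that
$\phi=\kappa\,(e^{K(\ul u-u)}-1)$ satisfies
\[
\cL\phi\geqslant\cT-C\quad\text{in }\Omega .
\]
\end{lemma}

\begin{proof}
Put $v=\ul u-u$. Then $D^2v-A_{\cdot\cdot,k}v_k=w[\ul u]-w+R$, where $R$ is the
Taylor remainder
\[
R_{ij}=\int_0^1(1-t)A_{ij,kl}(x,Du+tDv)\,v_kv_l\,dt .
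\]
We have $|R|\leqslant C|Dv|^2$, and \eqref{reg} says that $R$ is non-negative on
vectors orthogonal to $Dv$. If $\xi'$ is the component of $\xi$ orthogonal to
$Dv$, it follows that
\[
R(\xi,\xi)\geqslant R(\xi-\xi',\xi+\xi')\geqslant-C|\xi|\,|\xi\cdot Dv|
\geqslant-\frac\delta2|\xi|^2-K(\xi\cdot Dv)^2
\]
for a suitable $K$. Hence
$w[\ul u]+R+K\,Dv\otimes Dv\geqslant\frac\delta2I$, and
\[
\cL e^{Kv}=Ke^{Kv}\big(\cL v+Kw^{ij}v_iv_j\big)
\geqslant Ke^{Kv}\Big(\frac\delta2\cT-C\Big).
\]
It remains to choose $\kappa$ so that $\kappa Ke^{Kv}\delta\geqslant2$ in
$\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
We calculate as if $u\in C^4(\Omega)$, and justify this at the end. With
constants $a,N$ to be fixed, let
\[
V=\log w(\xi,\xi)+a|Du|^2+N\phi,\qquad x\in\bar\Omega,\quad|\xi|=1 .
\]
The last two terms are bounded. So \eqref{est1} holds if the maximum of $V$ is
attained on $\partial\Omega$, and otherwise it suffices to bound $w$ at an
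interior maximum point $x_0$. Rotate the axes so that $w(x_0)$ is diagonal and
the maximizing vector is $e_1$. Then $\lambda=w_{11}(x_0)\geqslant1/C$ is the
largest eigenvalue, and at $x_0$ we have $D^2u=O(\lambda)$ and
$u_{1k}=\lambda\delta_{1k}+O(1)$.

Differentiating the equation twice with respect to $x_1$, we find at $x_0$
\[
\cL u_{11}=Q+\lambda^2\sum_iw^{ii}A_{ii,11}+O(\lambda^2+\lambda\cT),
\qquad Q=\sum_{i,j}w^{ii}w^{jj}(D_1w_{ij})^2 .
\]
In the middle sum, the terms with $i>1$ are non-negative by \eqref{reg}, and
the term with $i=1$ contributes $O(\lambda)$ because $w^{11}=1/\lambda$. Also
$\cL[A_{11}(x,Du)]=O(\lambda+\cT)$ by Lemma \ref{chain}. Therefore
\begin{equation}\label{Lw}
\cL w_{11}\geqslant Q-C\lambda(\lambda+\cT).
\end{equation}
Next, $D_iw_{11}-D_1w_{1i}=D_1A_{1i}-D_iA_{11}=O(\lambda)$, so that
$(D_iw_{11})^2\leqslant2(D_1w_{1i})^2+C\lambda^2$. Keeping only the terms of
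$Q$ with $i=1$ or $j=1$, we obtain
\[
\lambda Q\geqslant w^{11}(D_1w_{11})^2+2\sum_{i>1}w^{ii}(D_1w_{1i})^2
\geqslant\sum_iw^{ii}(D_iw_{11})^2-C\lambda^2\cT .
\]
With \eqref{Lw}, this gives
\[
\cL\log w_{11}=\frac{\cL w_{11}}\lambda
-\frac1{\lambda^2}\sum_iw^{ii}(D_iw_{11})^2\geqslant-C_1(\lambda+\cT).
\]
By Lemma \ref{chain} again, $\cL|Du|^2\geqslant2\lambda-C_2\cT$. The constants
$C_1,C_2$ do not depend on $a$ or $N$. Take $a=C_1$ and $N=C_1(1+C_2)$. Lemma
\ref{barrier} then yields, at $x_0$,
\[
0\geqslant\cL V(\cdot,e_1)\geqslant C_1\lambda-NC ,
\]
which is the required bound.

If $u$ is only in $C^3(\Omega)$, then \eqref{once} is a linear equation for
$u_k$ with $C^1$ coefficients and right hand side. Thus
$u\in W^{4,q}_{\rm loc}(\Omega)$ for all $q<\infty$ \cite[Theorem 9.19]{GT}.
The twice differentiated equation holds almost everywhere and shows that
$\cL u_{11}$, and hence $\cL V(\cdot,e_1)$, agrees almost everywhere with a
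continuous function. The calculation above estimates this function at $x_0$,
and it cannot be positive there, by the strong maximum principle for
$W^{2,n}_{\rm loc}$ functions \cite[Theorem 9.6]{GT}.
\end{proof}

\section{Boundary estimates}\label{sec3}

We begin with the standard comparison principle, in a form that will also serve
in Section \ref{sec4}.

\begin{lemma}\label{comparison}
If $v\in C^2(\bar\Omega)$ is a subsolution and $\bar u$ is a bounded viscosity
supersolution, then
$\sup_\Omega(v-\bar u)\leqslant\limsup_{x\to\partial\Omega}(v-\bar u)$.
\end{lemma}

\begin{proof}
The linearization $\cL_v$ of $F$ at $v$ is uniformly elliptic with bounded
coefficients. Hence $h=e^{Nx_1}$ satisfies $\cL_vh>0$ on $\bar\Omega$ for large
$N$. For small $\epsilon>0$, the function $v+\epsilon h$ is then elliptic with
$F[v+\epsilon h]>0$, so $v+\epsilon h-\bar u$ has no local maximum in $\Omega$.
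Now let $\epsilon\to0$.
\end{proof}

For the rest of this section we assume the hypotheses of Theorem \ref{Th2}.
Then $\ul u\leqslant u$, so that $\phi\leqslant0$ in $\Omega$ and $\phi=0$ on
$\partial\Omega$. Let $d$ be the distance to $\partial\Omega$ and
$\Omega_r=\{x\in\Omega:d(x)<r\}$. Fix $r_0>0$ with $d\in C^4(\bar\Omega_{r_0})$
\cite[Lemma 14.16]{GT}. The unit vector field $\nu=Dd$ extends the inner normal
to $\bar\Omega_{r_0}$.

\begin{lemma}\label{boundary}
Let $f\in C^2(\bar\Omega_{r_0}\times\R^n)$ be concave in $p$. Suppose that
$f(x,Du)\geqslant0$ on $\partial\Omega$, with equality at $x_0$. Then
\[
w(D_pf,\nu)\geqslant-C\quad\text{at }x_0,
\]
where $C$ depends also on the $C^2$ norm of $f$ for $|p|\leqslant\sup|Du|$.
\end{lemma}

\begin{proof}
Choose $C_3$ with $|\cL d|\leqslant C_3\cT$ in $\Omega_{r_0}$, and for
$r\leqslant r_0$ put
\[
\psi=d-\frac{d^2}{2r}-(C_3+2)\phi\quad\text{in }\bar\Omega_r .
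\]
Then $\psi\geqslant d/2$, and $\psi=0$ on $\partial\Omega$. Since
$\cL(d-d^2/2r)=(1-d/r)\cL d-r^{-1}w^{ij}\nu_i\nu_j$, Lemma \ref{barrier} gives
\[
\cL\psi\leqslant-\cT-w^{ij}\big(\delta_{ij}+r^{-1}\nu_i\nu_j\big)+C ,
\]
with $C$ independent of $r$. The matrix in parentheses has determinant $1+1/r$.
By \eqref{amgm}, we can therefore fix $r$ so small that
$\cL\psi\leqslant-\cT$ in $\Omega_r$.

As $f$ is concave and $w>0$, Lemma \ref{chain} shows that
$\cL[f(x,Du)]\leqslant C\cT$. For a large constant $M$, the function
$H=f(x,Du)+M\psi$ thus satisfies $\cL H<0$ in $\Omega_r$ and $H\geqslant0$ on
$\partial\Omega_r$. So $H\geqslant0=H(x_0)$ in $\Omega_r$, and at $x_0$
\[
0\leqslant D_\nu H=f_{p_k}u_{kl}\nu_l+O(1)=w(D_pf,\nu)+O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
By Theorem \ref{Th1}, it is enough to bound $w$ on $\partial\Omega$.

\emph{Tangential derivatives.} For $x\in\bar\Omega_{r_0}$ and $s\in\R$, let
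\[
W(x,s)=D^2\varphi+sD^2d-A(x,D\varphi+s\nu).
\]
Suppose that $v\in C^2(\bar\Omega)$ equals $\varphi$ on $\partial\Omega$. Fix
$x\in\partial\Omega$ and let $s=D_\nu(v-\varphi)(x)$. The function
$v-\varphi-sd$ vanishes on $\partial\Omega$ and has zero gradient at $x$, so its
tangential Hessian at $x$ is zero. Hence, at $x$,
\begin{equation}\label{tang}
w[v](\tau,\tau)=W(x,s)(\tau,\tau)\quad\text{for all }\tau\perp\nu .
\end{equation}
In particular the restriction $w'$ of $w$ to the tangent space satisfies
$0<w'\leqslant CI$.

\emph{Mixed derivatives.} Given $x_0\in\partial\Omega$ and a unit tangent vector
$\xi_0$ at $x_0$, define on all of $\bar\Omega_{r_0}$ the vector field
\begin{equation}\label{xi}
\xi=\xi_0-(\xi_0\cdot\nu)\nu ,
\end{equation}
which is orthogonal to $\nu$. The functions $f=\pm\xi\cdot(p-D\varphi)$ are
affine in $p$, and $f(x,Du)=0$ on $\partial\Omega$. By Lemma \ref{boundary},
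$|w(\xi_0,\nu)|\leqslant C$ at $x_0$.

\emph{The double normal derivative.} Let $m\in(0,C]$ be the minimum over
$\partial\Omega$ of the least eigenvalue of $w'$. Suppose it is attained at
$x_0$ with unit eigenvector $\xi_0$. With $\xi$ as in \eqref{xi}, put
\[
g(x,s)=W(x,s)(\xi,\xi)-m|\xi|^2,\qquad
f(x,p)=g\big(x,\nu\cdot(p-D\varphi)\big).
\]
These functions are of class $C^2$, with controlled norms on bounded sets. By
\eqref{reg},
\[
g_{ss}=-A_{ij,kl}\xi_i\xi_j\nu_k\nu_l\leqslant0,
\]
so $f$ is concave in $p$. By \eqref{tang},
$f(x,Du)=w(\xi,\xi)-m|\xi|^2\geqslant0$ on $\partial\Omega$, with equality at
$x_0$. Let $s_0$ and $\ul s_0$ be the values at $x_0$ of $D_\nu(u-\varphi)$ and
$D_\nu(\ul u-\varphi)$. Then $0\leqslant s_0-\ul s_0\leqslant C$, because
$u\geqslant\ul u$. Since $D_pf=g_s\nu$, Lemma \ref{boundary} gives
$-g_s(x_0,s_0)\leqslant C/w_{\nu\nu}(x_0)$, where $w_{\nu\nu}=w(\nu,\nu)$. Using
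\eqref{tang} for $\ul u$ and the concavity of $g$, we get
\[
\delta-m\leqslant g(x_0,\ul s_0)-g(x_0,s_0)
\leqslant-g_s(x_0,s_0)(s_0-\ul s_0)\leqslant\frac C{w_{\nu\nu}(x_0)} .
\]
On the other hand, at $x_0$ we have
$B=\det w\leqslant w_{\nu\nu}\det w'\leqslant Cm\,w_{\nu\nu}$. Together these
inequalities say that $\delta-m\leqslant Cm$. Thus $m\geqslant\delta/(1+C)$.

Finally, at an arbitrary point of $\partial\Omega$, let $z$ be the tangential
part of $w\nu$. We have shown that $|z|\leqslant C$ and $w'\geqslant I/C$. By
the Schur complement formula,
\[
w_{\nu\nu}=\frac B{\det w'}+(w')^{-1}z\cdot z\leqslant C .\qedhere
\]
\end{proof}

\begin{remark}
The inequality $\det w[\ul u]\geqslant B(x,D\ul u)$ has been used only to obtain
$\delta$ and the ordering $\ul u\leqslant u$. So Theorem \ref{Th2} holds for any
$\ul u\in C^2(\bar\Omega)$ that is elliptic on $\bar\Omega$, lies below $u$ and
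agrees with $u$ on $\partial\Omega$.
\end{remark}

\section{Existence theorem and applications}\label{sec4}

The next lemma uses the test function of \cite{JTY}, now maximized over the
closed domain. A gradient bound from a one-sided bound on the normal derivative
was obtained earlier in \cite{JTX}, for the Neumann problem.

\begin{lemma}\label{gradient}
Assume \eqref{S}. If $u\in C^2(\bar\Omega)$ is elliptic and $u\geqslant\ul u$,
with equality on $\partial\Omega$, then
\[
\sup_\Omega|Du|\leqslant
e^{2\mu_0\osc u}\max\Big\{1,\sup_{\partial\Omega}|D\ul u|\Big\}.
\]
\end{lemma}

\begin{proof}
Let $G=e^{2\mu_0u}|Du|$ attain its maximum over $\bar\Omega$ at $x_0$. We may
assume that $Du(x_0)\neq0$. If $x_0\in\partial\Omega$ and
$D_\nu u(x_0)\leqslant0$, then $D_\nu\ul u\leqslant D_\nu u\leqslant0$ at $x_0$
and the tangential derivatives agree, so $|Du(x_0)|\leqslant|D\ul u(x_0)|$.
Otherwise $x_0$ is interior or $Du(x_0)$ points into $\Omega$. Since $D^2u
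\geqslant A$, we then have at $x_0$
\[
0\geqslant Du\cdot D\log G=2\mu_0|Du|^2+\frac{u_{ij}u_iu_j}{|Du|^2}
\geqslant\mu_0\big(|Du|^2-1\big),
\]
so that $|Du(x_0)|\leqslant1$.
\end{proof}

We use the Evans-Krylov estimate up to the boundary in the following form. Let
$\partial\Omega\in C^4$, and let $u\in C^3(\bar\Omega)$ satisfy
\[
\log\det\{D^2u-P(x)\}=q(x),\qquad
\Lambda^{-1}I\leqslant D^2u-P\leqslant\Lambda I .
\]
Suppose that $|u|_2$, $|P|_1$, $|q|_1$ and the $C^4$ norm of
$u|_{\partial\Omega}$ are at most $\Lambda$. Then
$\|u\|_{C^{2,\alpha}(\bar\Omega)}\leqslant C$, where $\alpha\in(0,1)$ and $C$
depend only on $n$, $\Lambda$ and $\Omega$. This is a case of Safonov's theorem
for Bellman equations \cite{Sa}, because in this range $\log\det w$ is the
minimum of $\tr(Sw)-\log\det S-n$ over $\Lambda^{-1}I\leqslant S\leqslant\Lambda I$.
See also \cite{Kr} and \cite[Section 17.8]{GT}.

\begin{proof}[Proof of Theorem \ref{Th3}]
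Uniqueness and the inequality $u\geqslant\ul u$ follow from Lemma
\ref{comparison}. For existence we use the method of continuity, starting from
a smooth function near $\ul u$.

Take $h$ with $\cL_{\ul u}h>0$ on $\bar\Omega$, as in the proof of Lemma
\ref{comparison}. Then $v$ is elliptic and $\cL_vk>0$ whenever $v$ and $k$ are
close enough in $C^2(\bar\Omega)$ to $\ul u$ and $h$. Fix a small $\epsilon>0$,
and then $u_0\in C^\infty(\bar\Omega)$ such that $k=(u_0-\ul u)/\epsilon$ is
this close to $h$. Then $F$ increases along the segment from $\ul u$ to $u_0$.
Hence all the functions $\ul u_t=(1-t)u_0+t\ul u$, $0\leqslant t\leqslant1$, are
subsolutions. In particular $F[u_0]\geqslant0$, and $F[u_0]\in C^2(\bar\Omega)$.
Consider in turn, for $0\leqslant t\leqslant1$, the problems
\begin{align}
F[u]&=(1-t)F[u_0]\quad\text{in }\Omega,
& u&=u_0\quad\text{on }\partial\Omega,\label{path1}\\
F[u]&=0\quad\text{in }\Omega,
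& u&=(1-t)u_0+t\varphi\quad\text{on }\partial\Omega.\label{path2}
\end{align}
They form a path that begins with a problem solved by $u_0$ and ends with
\eqref{DP}. Each has the form \eqref{DP}, with the same $A$ and with right hand
side $Be^{(1-t)F[u_0]}\geqslant B$ or $B$. Each has a subsolution with the
correct boundary values, namely $u_0$ for \eqref{path1} and $\ul u_t$ for
\eqref{path2}. The data on which our constants depend are bounded uniformly in
$t$.

Let $u\in C^3(\bar\Omega)$ be an elliptic solution of one of these problems. By
Lemma \ref{comparison}, it lies above the corresponding subsolution. It is
itself a subsolution of the original equation, so the same lemma gives
$u\leqslant\max_{\partial\Omega}u+\osc\bar u$, where $\bar u$ is the bounded
viscosity supersolution. Lemma \ref{gradient} and Theorem \ref{Th2} now bound
$|u|_2$. Since $\det w$ is bounded from below, $w^{-1}$ is bounded as well. The
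Evans-Krylov estimate, with $P=A(x,Du)$, then bounds $u$ in
$C^{2,\alpha}(\bar\Omega)$, uniformly along the path.

Every elliptic solution in $C^{2,\alpha}(\bar\Omega)$ belongs to
$C^3(\bar\Omega)$, by the Schauder estimates applied to difference quotients.
So the set of parameters for which there is an elliptic solution in
$C^3(\bar\Omega)$ is closed. It is also open, by the implicit function theorem
in $C^{2,\alpha}(\bar\Omega)$, because $\cL$ has no zero order term and its
Dirichlet problem is uniquely solvable \cite[Theorem 6.14]{GT}. Hence \eqref{DP}
is solvable.
\end{proof}

\begin{remark}
In optimal transportation, $A(x,p)=D_x^2c(x,Y(x,p))$, where $c$ is the cost
function and $y=Y(x,p)$ is the unique solution of $D_xc(x,y)=p$. As observed in
\cite{JTY}, the functions $c(\cdot,y)$ then satisfy $w[c(\cdot,y)]=0$. They are
therefore viscosity supersolutions, and Theorem \ref{Th3} applies with no
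condition on $A(x,0)$. The further applications in \cite[Section 4]{JTY} differ
only in the way $|u|_1$ is bounded.
\end{remark}

\end{document}
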